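\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\title{Sharp rates for monotone and H\"older combinations\\ of independent test statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much power is lost when each of $m$ independent studies reports one real number in place of its $d$-dimensional data? Vuursteen, Szab\'o, van der Vaart and van Zanten answered this question in the many normal means model, for H\"older continuous combination functions and up to a factor $\log m$. We determine the minimax separation rates up to constants. For monotone combination functions, which include the standard methods for p-values and e-values, we prove a lower bound that has no logarithm and needs no continuity or moment assumption, and we attain it. For H\"older continuous functions the logarithm is real: we construct tests that gain this factor over the known upper bound.

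Both lower bounds are cases of one theorem. A test that is a difference of monotone functions with total oscillation $V$ performs at best as if each study had sent $\log(eV)$ bits. This is sharp for every $V$, for arbitrary unequal sample sizes, and with or without shared randomness. The proof applies a maximum principle to the power function.
\end{abstract}

\section{Introduction}

A meta-analysis often has access to one number per study, such as a p-value or an e-value, and not to the underlying observations. Rules for merging these numbers go back to Tippett, Fisher and Stouffer \cite{tippett,fisher,stouffer}, and new ones continue to be proposed \cite{wilson,liuxie,vovk20,vovk21}. When the parameter is multivariate, reducing a study to one number can be expected to cost power. We determine the order of this cost.

Birnbaum \cite{birnbaum} showed that no combination rule is best against all alternatives. He also singled out a basic requirement: a rule that rejects should still reject when the evidence in every study is strengthened. This monotonicity holds for the rules in common use, and it is part of the definition of a merging function in \cite{vovk20,vovk21}.

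A minimax theory of the problem was initiated by Vuursteen, Szab\'o, van der Vaart and van Zanten \cite{vsvz}. They test whether a $d$-dimensional normal mean vanishes, using $m$ trials of size $n$. Since a real number can encode a whole data set, some restriction is needed. They require a bounded first moment of the reported statistics and H\"older continuity of the combination function. Their main theorem bounds from below the squared norm of the signals that can then be detected. As Table~\ref{tab} shows, it differs from their upper bound by a factor $\log m$ when the trials are numerous. There is a similar gap when the trials share a random seed. They also leave open the case of very unequal sample sizes.

The logarithm arises from rounding each statistic to about $\log m$ bits and then appealing to the theory of testing under communication constraints. In that theory, protocols were given by Acharya, Canonne and Tyagi \cite{act}, and the minimax rates for equal sample sizes were established by Szab\'o, Vuursteen and van Zanten \cite{svz22,svz23}. Canonne and Nimitt \cite{cn} recently gave sufficient conditions for testing with bit constraints and unequal sample sizes. These results concern messages with finitely many values, and they do not say how many bits a real-valued statistic is worth to a given type of combination rule.

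We answer this question. A statistic is worth a constant number of bits to a monotone rule, whatever its distribution and however irregular the rule. For the standard methods, the lower bound of \cite{vsvz} therefore holds without its logarithm and without its regularity assumptions. To a H\"older continuous rule, a statistic is worth of the order of $\log m$ bits. For that class it is the upper bound of \cite{vsvz} that can be improved. More generally, we find the exact rate for tests of any given variation $V$, from monotone tests to tests that do as well as pooling the data. Unequal sample sizes $n_j$ enter this rate only through their sum and the effective number of trials $(\sum_j n_j)^2/\sum_j n_j^2$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\toprule
 & local randomness & shared randomness\\
\midrule
H\"older, lower bound of \cite{vsvz} & $\sqrt m\wedge (d/\log m)$ & $\sqrt m\wedge\sqrt{d/\log m}$\\
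H\"older, upper bound of \cite{vsvz} & $\sqrt m\wedge d$ & $\sqrt m\wedge\sqrt d$\\
\midrule
Monotone, exact & $\sqrt m\wedge d$ & $\sqrt m\wedge\sqrt d$\\
H\"older, exact, $b=d\wedge\log(em)$ & $\sqrt m\wedge (d/b)$ & $\sqrt m\wedge\sqrt{d/b}$\\
Variation $V$, exact, $b=d\wedge\log(eV)$ & $\sqrt m\wedge (d/b)$ & $\sqrt m\wedge\sqrt{d/b}$\\
\bottomrule
\end{tabular}
\caption{The squared separation rate divided by the pooled rate $\sqrt d/(mn)$, for equal sample sizes. The last three rows are proved in this paper.}\label{tab}
\end{table}

The reported statistics may determine the data, so their likelihood ratio cannot yield our lower bound. We show instead that the Hessian of the power function has a small eigenvalue at every parameter value, and conclude by the maximum principle. The argument borrows three ideas. Directing the alternative towards a subspace of low information is from \cite{act1,svz23}. Bounding the trace of the information in a quantized Gaussian vector is from \cite{bho,svz23}. Controlling second-order coefficients by first-order ones, through a random split of the coordinates, is from Talagrand \cite{talagrand} and Keller and Kindler \cite{kk}, who work on the discrete cube. Our upper bounds build on the tests of \cite{act,svz23,vsvz}.

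Section~\ref{sec:main} states the results, Section~\ref{sec:ex} applies them to p-values and e-values, and Section~\ref{sec:disc} discusses what remains open. All proofs are in the Appendix.

\medskip
\noindent\textbf{Notation:} The minimum and maximum of $x$ and $y$ are $x\wedge y$ and $x\vee y$, and $x_+=x\vee0$. A function on $\R^m$ is called nondecreasing if it is so in each coordinate, and $\osc\phi=\sup\phi-\inf\phi$. We write $\|\cdot\|$ for the Euclidean norm, $\preceq$ for the positive semidefinite order and $\Phi$ for the standard normal distribution function. The positive constants $c$ and $C$ may differ between occurrences. They never depend on $m$, $d$, $V$ or the sample sizes.

\section{Main results}\label{sec:main}

Trial $j\in\{1,\dots,m\}$ has sample size $n_j>0$ and observes
\begin{equation}\label{eq:model}
X^{(j)}=f+n_j^{-1/2}Z^{(j)},\qquad Z^{(1)},\dots,Z^{(m)}\ \text{independent } N(0,I_d).
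\end{equation}
We test $f=0$ against $H_\rho=\{f\in\R^d:\|f\|\ge\rho\}$. Put
\[
\bn=(n_1,\dots,n_m),\qquad N=\sum_{j=1}^m n_j,\qquad \bar m=N^2/\|\bn\|^2 .
\]
The effective number of trials $\bar m$ lies in $[1,m]$ and equals $m$ when the sample sizes are equal. With pooled data the squared separation rate is $\sqrt d/N$. Each trial reports a real number $S^{(j)}$, and we write $S=(S^{(1)},\dots,S^{(m)})$.

\begin{assumption}\label{as:local}
Each $S^{(j)}$ is a measurable function of $(X^{(j)},U^{(j)})$, where $U^{(1)},\dots,U^{(m)}$ are independent of each other and of the data.
\end{assumption}

No moment condition is imposed. The only restriction is on the way the statistics are combined. We allow randomized tests, identified with their probability of rejecting.

\begin{assumption}\label{as:var}
The test is $T=\phi(S)$, where $\phi:\R^m\to[0,1]$ has \emph{variation at most} $V\ge1$. This means that $\phi=\phi_1-\phi_2$ for nondecreasing Borel functions with $\osc\phi_1+\osc\phi_2\le V$.
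\end{assumption}

The main example is a \emph{monotone} test $T=\one\{C_m(S)\ge\kappa\}$, where $C_m$ is any nondecreasing Borel function. It has $V=1$. The next lemma gives further examples.

\begin{lemma}\label{lem:var}
A $[0,1]$-valued function of the outcomes of $k$ monotone tests has variation at most $2k+1$.
\end{lemma}

For $1\le b\le d$ define
\begin{equation}\label{eq:rate}
r^2(b)=\frac{\sqrt d}{N}\Big(\sqrt{\bar m}\wedge\frac db\Big),\qquad\text{and put}\qquad b_V=d\wedge\log(eV).
\end{equation}
For equal sample sizes, $r(b)$ is the rate found in \cite{svz23} for messages of $b$ bits.

\begin{theorem}\label{thm:lb}
There is a universal constant $C$ such that, under Assumptions \ref{as:local} and \ref{as:var}, for all $m,d,\bn,V$ and $\rho>0$,
\[
\inf_{f\in H_\rho}\E_fT\le\E_0T+C\,\frac{\rho^2}{r^2(b_V)} .
\]
\end{theorem}

\begin{remark}
Let $n_j=n$ for all $j$. A monotone test of level at most $0.1$ then has worst-case Type II error at least $3/4$ whenever
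\[
\rho^2\le c\,\frac{(\sqrt m\wedge d)\sqrt d}{mn},
\]
with $c$ universal. This is the conclusion of \cite[Theorem 1]{vsvz} with $d$ in place of $d/\log m$. That theorem itself follows by taking $V$ polynomial in $m$, see Section~\ref{sec:holder}.
\end{remark}

\subsection{Combination methods attaining the rate}

Two monotone tests suffice for $V=1$. When $\bar m\le d^2$, we use the weighted sum of the local chi-square statistics,
\begin{equation}\label{eq:W1}
S^{(j)}=n_j\big(n_j\|X^{(j)}\|^2-d\big),\qquad W_1=\frac1{\sqrt{2d}\,\|\bn\|}\sum_{j=1}^mS^{(j)} .
\end{equation}

For larger $\bar m$ we divide the trials over directions, as in \cite{vsvz}. Given an integer $G$, put $\nu=N/(4G)$ and suppose that every $n_j\le\nu$. Fill groups of trials one at a time, closing a group when its total sample size reaches $\nu$. Each group has total less than $2\nu$, so we can form $2G$ disjoint groups
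\begin{equation}\label{eq:groups}
\cJ_g,\ \cJ_g'\quad\text{with total sample sizes}\quad N_g,\,N_g'\ge\nu,\qquad g=1,\dots,G .
\end{equation}
The remaining trials are ignored. Given unit vectors $a_1,\dots,a_G$, a trial $j\in\cJ_g$ reports $(\sqrt\nu\,n_j/N_g)\,a_g^\top X^{(j)}$, and a trial $j\in\cJ_g'$ reports $-(\sqrt\nu\,n_j/N_g')\,a_g^\top X^{(j)}$. The sum over a group has variance at most one. One trial in each group adds independent centered Gaussian noise to its report, so that this variance is exactly one. We combine the reports into
\begin{equation}\label{eq:W2}
W_2=\frac1{2\sqrt G}\sum_{g=1}^G\Big\{\Big(\sum_{j\in\cJ_g}S^{(j)}\Big)_+^2+\Big(\sum_{j\in\cJ'_g}S^{(j)}\Big)_+^2-1\Big\}.
\end{equation}
Using opposite directions in the two groups allows a nondecreasing function to detect signals of both signs. Without shared randomness we take $G=d$ and the standard basis.

For large $V$, each trial packs the signs of about $b_V$ projections of its data into one integer. The resulting statistic is not monotone, but it becomes so after adding a linear function with small fluctuations. This leads to a test of variation at most $V$.

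\begin{theorem}\label{thm:ub}
For $\alpha,\beta\in(0,1)$ there is a constant $C_{\alpha,\beta}$ with the following property. For all $m,d,\bn$ and $V\ge1$ there is a $\{0,1\}$-valued test $T$ of level $\alpha$, satisfying Assumptions \ref{as:local} and \ref{as:var}, such that
\[
\sup_{f\in H_\rho}\P_f(T=0)\le\beta\qquad\text{whenever}\qquad\rho^2\ge C_{\alpha,\beta}\,r^2(b_V).
\]
For $V=1$ the test is monotone.
\end{theorem}

\begin{remark}
The discussion in \cite{vsvz} raises the case in which $k\ll m$ trials hold as many observations as all the others together. If the sizes are equal within each of the two sets and $k\le m/2$, then $2k\le\bar m\le4k$. The optimal monotone method therefore loses a factor of order $\sqrt k\wedge d$ relative to pooling.
\end{remark}

\subsection{Coordination between the trials}

We next allow the trials to use a common random seed.

\begin{assumption}\label{as:shared}
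Each $S^{(j)}$ is a measurable function of $(X^{(j)},U^{(j)},U)$, where $U,U^{(1)},\dots,U^{(m)}$ are independent of each other and of the data.
\end{assumption}

The corresponding rate is
\[
\tilde r^2(b)=\frac{\sqrt d}{N}\Big(\sqrt{\bar m}\wedge\sqrt{\frac db}\Big).
\]

\begin{theorem}\label{thm:shared}
Theorems \ref{thm:lb} and \ref{thm:ub} hold with Assumption~\ref{as:shared} in place of Assumption~\ref{as:local} and $\tilde r$ in place of $r$. In the lower bound, $\phi$ may also depend on $U$.
\end{theorem}

For monotone tests the elbow thus moves from $\bar m=d^2$ to $\bar m=d$. Beyond it, the rate is attained by \eqref{eq:W2} with $G=1$ and $a_1$ uniform on the unit sphere. This is a monotone version of the random projection test of \cite{vsvz}.

\subsection{H\"older continuous combination functions}\label{sec:holder}

We now turn to the class studied in \cite{vsvz}. Fix $L,M,p,q>0$ and a strictly decreasing function $a\mapsto\kappa_a$ on $(0,1)$. The thresholds must be fixed along with $L$, since otherwise one could change $L$ at will by rescaling.

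\begin{assumption}\label{as:holder}
The statistics satisfy $\E_0|S^{(j)}|\le M$, and the combination function satisfies
\[
|C_m(s)-C_m(s')|\le L\Big(\sum_{j=1}^m|s_j-s_j'|^p\Big)^q\qquad\text{for all } s,s'\in\R^m.
\]
For every $a\in(0,1)$, the test $T_a=\one\{C_m(S)\ge\kappa_a\}$ has level $a$.
\end{assumption}

If $pq>1$, then $C_m$ is constant, so only $pq\le1$ is of interest.

\begin{theorem}\label{thm:holder}
Let $n_1=\dots=n_m$, let $\alpha,\beta>0$ with $\alpha+\beta<1$, and put $b_m=d\wedge\log(em)$. There are constants $c,C>0$, depending only on $\alpha,\beta,L,M,p,q$ and $\kappa$, such that the following hold for all $m$, $d$ and sample sizes.
\begin{enumerate}
\item[(i)] Under Assumptions \ref{as:local} and \ref{as:holder}, $\sup_{f\in H_\rho}\P_f(T_\alpha=0)>\beta$ whenever $\rho^2\le c\,r^2(b_m)$.
\item[(ii)] If $pq\le1$ and $\kappa$ is bounded below, there are $S$ and $C_m$ satisfying Assumptions \ref{as:local} and \ref{as:holder} such that $\sup_{f\in H_\rho}\P_f(T_\alpha=0)\le\beta$ whenever $\rho^2\ge C\,r^2(b_m)$.
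\end{enumerate}
Both statements also hold with Assumption~\ref{as:shared} in place of Assumption~\ref{as:local} and $\tilde r$ in place of $r$.
\end{theorem}

Part (i) is essentially the lower bound of \cite{vsvz}, which we rederive from Theorem~\ref{thm:lb}. Part (ii) is new, and it applies for instance to $\kappa_a=1/a$ and $\kappa_a=\log(1/a)$. It shows that the logarithm cannot be removed under Assumption~\ref{as:holder}, for any exponents with $pq\le1$. With local randomness and $\log(em)\le d\le\sqrt m$, H\"older continuous methods beat every monotone method by a factor of order $\log m$. When $d\le\log(em)$, they attain the pooled rate.

\section{Examples of meta-analysis methods}\label{sec:ex}

Assumption~\ref{as:var} can usually be checked by inspection, since it involves neither the scale nor the distribution of the statistics.

\subsection{Combinations of p-values}

Let $p^{(1)},\dots,p^{(m)}$ be p-values, with order statistics $p_{(1)}\le\dots\le p_{(m)}$. Consider the following methods, with any choice of threshold.
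\begin{itemize}
\item Tests that reject for large $\sum_jw_jh(p^{(j)})$, where $w_j\ge0$ and $h$ is nonincreasing. These include the methods of Fisher \cite{fisher} and Stouffer \cite{stouffer}, the sum of the p-values, and the generalized means of \cite{vovk20} of any real order. They also include the harmonic mean \cite{wilson} and the Cauchy combination \cite{liuxie}, whose summands have no first moment.
\item Tests that reject for large $\max_ih_i(p_{(i)})$, where each $h_i$ is nonincreasing. These include the methods of Tippett \cite{tippett} and Simes \cite{simes}, and one-sided higher criticism \cite{dj}.
\item Two-sided versions of the above, which reject when the statistic leaves an interval.
\end{itemize}

\subsection{Combinations of e-values}

The functions for merging independent e-values in \cite{vovk21} are nondecreasing and Borel by definition. The average and the product are two examples. For the product, \cite{vsvz} assumed a uniform bound on the first absolute moments of the logarithms of the e-values. No such bound is needed here.

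\begin{lemma}\label{lem:examples}
The tests for p-values listed above, and threshold tests based on any merging function for e-values, have variation at most $2$. Hence there is a universal $C$ such that their worst-case power over $H_\rho$ exceeds their size by at most $C\rho^2/r^2(1)$ under Assumption~\ref{as:local}, and by at most $C\rho^2/\tilde r^2(1)$ under Assumption~\ref{as:shared}.
\end{lemma}

\section{Discussion}\label{sec:disc}

The logarithmic gap in \cite{vsvz} reflects a difference between two classes of methods. A continuous function of many variables can read about $\log m$ digits of each argument, because a single trial needs to have only a small effect on its value. A monotone function cannot do this. For the methods used in practice, the relevant benchmarks are therefore $r(1)$ and $\tilde r(1)$.

Some questions remain. We have not optimized constants, and the sharp rate for the H\"older class is established only for equal sample sizes. The uncoordinated directional tests of \cite{vsvz} are sums of squares and are not monotone. Their acceptance regions are convex, and we do not know whether convexity alone removes the logarithm. Finally, the maximum principle applies to any smooth power function, and it may be useful in other constrained testing problems.

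\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}
\section{Appendix}

Section~\ref{app:lb} derives the lower bounds from an estimate of the Hessian of the power function, which is proved in Section~\ref{app:aux}. Section~\ref{app:ub} proves the upper bounds. Section~\ref{app:holder} treats the H\"older class, and Section~\ref{app:ex} proves Lemmas \ref{lem:var} and \ref{lem:examples}.

\subsection{Proof of the lower bounds (Theorems \ref{thm:lb} and \ref{thm:shared})}\label{app:lb}

Let $\pi(f)=\E_fT$. This function is smooth, and differentiating the Gaussian density gives
\begin{equation}\label{eq:hess}
\nabla^2\pi(f)=\E_f\big[T\,(YY^\top-NI_d)\big],\qquad Y=\sum_{j=1}^m\sqrt{n_j}\,Z^{(j)} .
\end{equation}
Suppose that the smallest eigenvalue of $\nabla^2\pi(f)$ is at most $\lambda_0$ for every $f$. For $\lambda>\lambda_0$, the function $\pi(f)-\lambda\|f\|^2/2$ has no local minimum, because its Hessian has a negative eigenvalue everywhere. Its minimum over the ball $\|f\|\le\rho$ is thus attained on the boundary, and is at most its value at $0$. Letting $\lambda\downarrow\lambda_0$ gives
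\begin{equation}\label{eq:maxp}
\min_{\|f\|=\rho}\pi(f)\le\pi(0)+\lambda_0\rho^2/2 .
\end{equation}
It remains to bound the smallest eigenvalue.

Fix $f$. Under Assumptions \ref{as:local} and \ref{as:var}, Lemma~\ref{lem:hess} below provides a matrix $\Sigma$ with $0\preceq\Sigma\preceq NI_d$ and $\Tr\Sigma\le CNb_V$, such that every orthogonal projection $\Gamma$ of rank $k$ satisfies
\begin{equation}\label{eq:key}
\Tr\big(\Gamma\nabla^2\pi(f)\big)\le\sqrt{k/2}\,\|\bn\|+\sqrt{7\Tr(\Gamma\Sigma\Gamma\Sigma)} .
\end{equation}

\emph{Local randomness.} Let $k=\lceil d/2\rceil$, and let $\Gamma$ project onto the span of eigenvectors for the $k$ smallest eigenvalues of $\Sigma$. Each of these eigenvalues is at most $2\Tr\Sigma/d$, so $\Tr(\Gamma\Sigma\Gamma\Sigma)\le k(2\Tr\Sigma/d)^2$. Dividing \eqref{eq:key} by $k$, we see that the smallest eigenvalue of $\nabla^2\pi(f)$ is at most
\[
\frac{\|\bn\|}{\sqrt d}+C\,\frac{Nb_V}{d^{3/2}}\le\frac{C}{r^2(b_V)} .
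\]
With \eqref{eq:maxp}, this proves Theorem~\ref{thm:lb}.

\emph{Shared randomness.} Given $U=u$, Assumptions \ref{as:local} and \ref{as:var} hold. Apply \eqref{eq:key} to the conditional power function with $\Gamma=I_d$, and use $\Tr\Sigma^2\le N\Tr\Sigma\le CN^2b_V$. The resulting bound does not depend on $u$. Averaging over $u$ in \eqref{eq:hess} gives
\[
\frac1d\Tr\nabla^2\pi(f)\le\frac{\|\bn\|}{\sqrt d}+C\,\frac{N\sqrt{b_V}}{d}\le\frac{C}{\tilde r^2(b_V)} .
\]
The left side is at least the smallest eigenvalue, so \eqref{eq:maxp} gives the lower bound in Theorem~\ref{thm:shared}.\qed

\subsection{Auxiliary lemmas for the lower bounds}\label{app:aux}

We expand functions on $(0,1)$ in the Haar basis. Throughout, $I$ and $J$ range over the dyadic intervals $((i-1)2^{-\ell},i2^{-\ell}]$, with level $\ell\ge0$ and $1\le i\le2^\ell$. For such an interval $I$, with left and right halves $I^-$ and $I^+$, put
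\[
\psi_I=|I|^{-1/2}(\one_{I^+}-\one_{I^-}),\qquad\iota(I)=i\wedge(2^\ell+1-i).
\]
The $\psi_I$ form an orthonormal basis of the mean-zero functions in $L_2(0,1)$. The integer $\iota(I)$ is the position of $I$ counted from the nearer endpoint. A monotone function can concentrate its variance near an endpoint at any scale, which is why we weight by position and not by level.

\begin{lemma}\label{lem:one}
Let $h:(0,1)\to\R$ be bounded and nondecreasing, let $h_I=\int h\psi_I$, and let $\Var h$ be its variance under the uniform law. Then
\[
\sum_I\iota(I)^{1/2}h_I^2\le6\Var h .
\]
\end{lemma}

\begin{proof}
By Bessel's inequality, the intervals with $\iota(I)=1$ contribute at most $\Var h$. Consider the other intervals contained in $(0,1/2]$. For $I=(x,y]$, monotonicity gives
\[
|h_I|\le\tfrac12|I|^{1/2}\big(h(y)-h(x)\big).
\]
Group these intervals by the integers $k\ge0$ and $u\ge2$ for which $2^k<\iota(I)\le2^{k+1}$ and the level is $k+u$. The intervals in one group partition $(2^{-u},2^{1-u}]$. Their increments $h(y)-h(x)$ are nonnegative and add up to at most $H(2^{-u})$, where $H=h(1/2)-h$. The total contribution is therefore at most
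\[
\sum_{k\ge0}\sum_{u\ge2}2^{(k+1)/2}\cdot\tfrac14\,2^{-k-u}H(2^{-u})^2
\le\frac54\sum_{u\ge2}2^{-u}H(2^{-u})^2\le\frac52\int_0^{1/2}H^2 .
\]
The last step uses that $H$ is nonnegative and nonincreasing on $(0,1/2]$. Applying this to $-h(1-\cdot)$ bounds the contribution of the right half by $\frac52\int_{1/2}^1H^2$. Finally, $h(1/2)$ is a median of $h$, and a median is within one standard deviation of the mean. Hence $\int_0^1H^2\le2\Var h$.
\end{proof}

The next lemma passes to second-order coefficients by the random splitting device of \cite{talagrand,kk}. Put
\[
\lambda_I=1\wedge V\iota(I)^{-1/4}.
\]

\begin{lemma}\label{lem:two}
Let $R=(R_1,\dots,R_m)$ be uniform on $(0,1)^m$, and let $\phi:(0,1)^m\to[0,1]$ have variation at most $V$. For $j\ne k$ put $c_{jk}(I,J)=\E[\phi(R)\psi_I(R_j)\psi_J(R_k)]$. Then
\[
\sum_{j\ne k}\sum_{I,J}\frac{c_{jk}(I,J)^2}{\lambda_I\lambda_J}\le7 .
\]
\end{lemma}

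\begin{proof}
First let $\chi$ be nondecreasing with oscillation $v$, and denote its coefficients by $c^\chi_{jk}(I,J)$. Fix $\cA\subset\{1,\dots,m\}$ and condition on $R'=(R_k)_{k\notin\cA}$. For $j\in\cA$, the function $h_j(x)=\E[\chi(R)\mid R_j=x,R']$ is nondecreasing. Let $h_{j,I}(R')$ be its Haar coefficients. Given $R'$, the centered variables $h_j(R_j)$, $j\in\cA$, are the projections of $\chi(R)$ onto mutually orthogonal subspaces. Lemma~\ref{lem:one} therefore gives
\[
\sum_{j\in\cA}\sum_I\iota(I)^{1/2}h_{j,I}(R')^2\le6\sum_{j\in\cA}\Var h_j\le6\Var(\chi(R)\mid R')\le\tfrac32v^2 .
\]
For $k\notin\cA$ we have $c^\chi_{jk}(I,J)=\E[h_{j,I}(R')\psi_J(R_k)]$. By Bessel's inequality, the sum of the squares of these numbers over $k\notin\cA$ and $J$ is at most $\E h_{j,I}(R')^2$. Thus
\[
\sum_{j\in\cA,\,k\notin\cA}\ \sum_{I,J}\iota(I)^{1/2}c^\chi_{jk}(I,J)^2\le\tfrac32v^2 .
\]
Now average over a uniformly random subset $\cA$. Each ordered pair $j\ne k$ is counted with probability $1/4$, so the sum over all $j\ne k$ is at most $6v^2$.

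Apply this to $\phi_1$ and $\phi_2$, and use the triangle inequality in the weighted $\ell_2$-norm. This gives the first of the two bounds
\[
\sum_{j\ne k}\sum_{I,J}\iota(I)^{1/2}c_{jk}(I,J)^2\le6V^2,\qquad
\sum_{j\ne k}\sum_{I,J}c_{jk}(I,J)^2\le2\Var\phi(R)\le\tfrac12 .
\]
The second is Bessel's inequality. To finish, use
\[
(\lambda_I\lambda_J)^{-1}\le\tfrac12(\lambda_I^{-2}+\lambda_J^{-2}),\qquad\lambda_I^{-2}\le1+\iota(I)^{1/2}/V^2,
\]
and the symmetry $c_{jk}(I,J)=c_{kj}(J,I)$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $Z\sim N(0,I_d)$ and $R\sim U(0,1)$ have any joint distribution, and put $z_I=\E[Z\psi_I(R)]$. Then the matrix $\Xi=\sum_I\lambda_Iz_Iz_I^\top$ satisfies $\Xi\preceq I_d$ and $\Tr\Xi\le Cb_V$.
\end{lemma}

\begin{proof}
For a unit vector $y$, Bessel's inequality gives $\sum_I(y^\top z_I)^2\le\E(y^\top Z)^2=1$. Hence $\Xi\preceq I_d$ and $\Tr\Xi\le d$.

Let $\mu_I=\E[Z\mid R\in I]$. By Jensen's inequality,
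\[
\exp(\|\mu_I\|^2)\le\E[\exp(\mu_I^\top Z)\mid R\in I]\le|I|^{-1}\exp(\|\mu_I\|^2/2).
\]
So $\|\mu_I\|^2\le2\log(1/|I|)\le2\ell$ at level $\ell$. This has two consequences. First, the Haar functions of level less than $\ell_0$ span the mean-zero step functions on the intervals of level $\ell_0$. Therefore
\[
\sum_{\text{level}(I)<\ell_0}\|z_I\|^2=\sum_{\text{level}(I)=\ell_0}|I|\,\|\mu_I\|^2\le2\ell_0 .
\]
Second, $z_I=\frac12|I|^{1/2}(\mu_{I^+}-\mu_{I^-})$, so that $\|z_I\|^2\le2(\ell+1)2^{-\ell}$ at level $\ell$.

The weights $\lambda_I$ at level $\ell$ add up to at most $2V\sum_{i\le2^\ell}i^{-1/4}\le3V2^{3\ell/4}$. Taking $\ell_0=\lceil4\log_2V\rceil$, we obtain
\[
\Tr\Xi\le2\ell_0+6V\sum_{\ell\ge\ell_0}(\ell+1)2^{-\ell/4}\le C(\ell_0+1)\le C\log(eV).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hess}
Under Assumptions \ref{as:local} and \ref{as:var}, for every $f$ there is a matrix $\Sigma$ with $0\preceq\Sigma\preceq NI_d$ and $\Tr\Sigma\le CNb_V$, such that \eqref{eq:key} holds for all orthogonal projections $\Gamma$.
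\end{lemma}

\begin{proof}
All distributions in this proof are under $\P_f$. Let $F_j$ be the distribution function of $S^{(j)}$. Take auxiliary independent uniform variables $\xi_j$ and put
\[
R_j=F_j(S^{(j)}-)+\xi_j\big(F_j(S^{(j)})-F_j(S^{(j)}-)\big).
\]
Then $R_j$ is uniform and $S^{(j)}=F_j^{-1}(R_j)$ almost surely, where $F_j^{-1}$ is the quantile function \cite{rusch}. The pairs $(Z^{(j)},R_j)$ are independent. Quantile functions are nondecreasing, so $T$ is a function of $R$ with variation at most $V$. Let $c_{jk}(I,J)$ be its coefficients, as in Lemma~\ref{lem:two}. Put
\[
z_{j,I}=\E[Z^{(j)}\psi_I(R_j)],\qquad\Sigma=\sum_{j=1}^mn_j\sum_I\lambda_Iz_{j,I}z_{j,I}^\top .
\]
The stated bounds on $\Sigma$ follow from Lemma~\ref{lem:trace}.

By \eqref{eq:hess}, $\Tr(\Gamma\nabla^2\pi(f))=D_1+D_2$, where
\[
D_1=\E\Big[T\sum_jn_j\big(\|\Gamma Z^{(j)}\|^2-\Tr\Gamma\big)\Big],\qquad
D_2=\sum_{j\ne k}\sqrt{n_jn_k}\,\E\big[T\,(Z^{(j)})^\top\Gamma Z^{(k)}\big].
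\]
The sum inside $D_1$ has mean zero and variance $2\|\bn\|^2\Tr\Gamma$. Since $\Var T\le1/4$, we get $D_1\le\|\bn\|\sqrt{\Tr\Gamma/2}$.

Given $R$, the vectors $Z^{(j)}$ are independent, with means $\E[Z^{(j)}\mid R_j]=\sum_Iz_{j,I}\psi_I(R_j)$. These series converge in $L_2$, and by independence so do their pairwise products. Hence
\[
D_2=\sum_{j\ne k}\sum_{I,J}c_{jk}(I,J)\sqrt{n_jn_k}\;z_{j,I}^\top\Gamma z_{k,J}.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:two} now give
\[
D_2^2\le7\sum_{j,k}\sum_{I,J}n_jn_k\lambda_I\lambda_J\,(z_{j,I}^\top\Gamma z_{k,J})^2=7\Tr(\Gamma\Sigma\Gamma\Sigma).\qedhere
\]
\end{proof}

\subsection{Attainability of the rates (Theorems \ref{thm:ub} and \ref{thm:shared})}\label{app:ub}

Put $t=\alpha^{-1/2}$. We say that a statistic $W$ \emph{detects} $f$ if
\[
\E_0W=0,\qquad\E_0W^2\le1,\qquad\P_f(W<t+1)\le\beta/2 .
\]
In that case $\P_0(W\ge t)\le\alpha$. We shall use the following form of Chebyshev's inequality:
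\begin{equation}\label{eq:cheb}
\E_fW\ge cx,\quad\Var_fW\le1+2x,\quad x\ge C(c,\alpha,\beta)\quad\Longrightarrow\quad\P_f(W<t+1)\le\beta/4 .
\end{equation}
To treat both types of randomness together, define
\[
\big(\varrho^2(b),\,\omega(b)\big)=
\begin{cases}
\big(d^{3/2}/(Nb),\ Nb/d\big)&\text{for local randomness},\\[2pt]
\big(d/(N\sqrt b),\ N\big)&\text{for shared randomness}.
\end{cases}
\]
With $\varrho_0^2=\sqrt d/\|\bn\|$, the target rate $r^2(b)$ or $\tilde r^2(b)$ equals $\varrho_0^2\wedge\varrho^2(b)$. Multiplying $b$ by a constant changes it by at most a constant factor.

Our directional tests will require $\max_jn_j\le\omega(b)/\Lambda$ for a constant $\Lambda\ge1$. If this fails, then $\|\bn\|>\omega(b)/\Lambda$, and so $\varrho_0^2\le\Lambda\varrho^2(b)$. Therefore at least one of the following holds:
\begin{equation}\label{eq:dich}
\begin{aligned}
&\text{(a) $\varrho_0^2$ is at most $\Lambda$ times the target rate;}\\
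&\text{(b) the target rate is $\varrho^2(b)$, and $\textstyle\max_jn_j\le\omega(b)/\Lambda$.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:mono}
There is a constant $C=C(\alpha,\beta)$ such that $W_1$ in \eqref{eq:W1} detects every $f$ with $\|f\|^2\ge C\varrho_0^2$. If $\max_jn_j\le\omega(1)/4$, then $W_2$ in \eqref{eq:W2} detects every $f$ with $\|f\|^2\ge C\varrho^2(1)$.
\end{lemma}

\begin{proof}
Let $x=\|f\|^2/\varrho_0^2$. Then $\E_fW_1=x/\sqrt2$ and
\[
\Var_fW_1=1+\frac{2\|f\|^2\sum_jn_j^3}{d\,\|\bn\|^2}\le1+2x,
\]
so \eqref{eq:cheb} applies.

For $W_2$, the condition on the $n_j$ allows the grouping \eqref{eq:groups}, with $G=d$ for local and $G=1$ for shared randomness. Given the directions, the group sums are independent $N(\mu_g,1)$ and $N(-\mu_g,1)$ variables, where $\mu_g=\sqrt\nu\,a_g^\top f$. The squares of the positive parts of such a pair have total mean $1+\mu_g^2$. By the Gaussian Poincar\'e inequality, their total variance is at most $4(1+\mu_g^2)$. With $x=\|\mu\|^2/\sqrt G$, the conditional mean of $W_2$ is thus $x/2$, and its conditional variance is at most $1+x$.

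For local randomness, $x=N\|f\|^2/(4d^{3/2})$ and \eqref{eq:cheb} applies. For shared randomness, $x=N(a_1^\top f)^2/4$. Writing $a_1=\zeta/\|\zeta\|$ with $\zeta\sim N(0,I_d)$, we have
\[
\P\big((a_1^\top f)^2<\delta\|f\|^2/d\big)\le\P(\|\zeta\|^2>8d/\beta)+\P(\zeta_1^2<8\delta/\beta)\le\beta/4
\]
for a small $\delta=\delta(\beta)$. Outside this event, apply \eqref{eq:cheb} conditionally on $a_1$.
\end{proof}

The next protocol transmits signs of projections, as in \cite{act,svz23}. The additional property that we need is \eqref{eq:sens}, a uniform bound on the effect of each message. To retain power under this bound, we spread the signal over many coordinates using Kashin's theorem, whose use in quantization is developed in \cite{lv}. The theorem \cite{kashin}, see also \cite[Lecture 4]{ball}, states that there is a universal $c_0>0$ such that for every $d$ some orthogonal matrix $O$ satisfies
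\begin{equation}\label{eq:kashin}
\|x\|_1+\|Ox\|_1\ge c_0\sqrt d\,\|x\|\qquad\text{for all }x\in\R^d .
\end{equation}

\begin{lemma}\label{lem:signs}
There is a constant $\Lambda=\Lambda(\alpha,\beta)\ge1$ with the following property. Let $1\le b\le d$ be an integer, and suppose that $\max_jn_j\le\omega(b)/\Lambda$. Then there are local messages $B^{(j)}\in\{1,\dots,2^b\}$ and a function $W$ on $\{1,\dots,2^b\}^m$, not depending on the shared seed, such that
\begin{equation}\label{eq:sens}
|W(x)-W(x')|\le\sum_{j=1}^m\sqrt{bn_j/N}\;\one\{x_j\ne x_j'\},
\end{equation}
and $W(B^{(1)},\dots,B^{(m)})$ detects every $f$ with $\|f\|^2\ge\Lambda\varrho^2(b)$.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $Q$ be a large integer depending on $\alpha$ and $\beta$. Take $G=2Q\lceil d/b\rceil\le4Qd/b$ for local randomness and $G=Q$ for shared randomness. If $\Lambda\ge16Q$, we can form the groups \eqref{eq:groups}. To each $g$ we assign orthonormal vectors $a_{g1},\dots,a_{gb}$, specified below. A trial $j\in\cJ_g\cup\cJ_g'$ encodes the $b$ signs of the $a_{gi}^\top X^{(j)}$ in $B^{(j)}$. Ignored trials send a constant. Put
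\[
Y_{gi}=\sum_{j\in\cJ_g}\sqrt{n_j/N_g}\,\sign(a_{gi}^\top X^{(j)}),
\]
and define $Y'_{gi}$ in the same way from $\cJ'_g$. With $\chi(y)=(-1)\vee(y/4)\wedge1$, let
\[
W=\frac1{\sqrt{Gb}}\sum_{g=1}^G\sum_{i=1}^b\chi(Y_{gi})\chi(Y'_{gi}).
\]
Changing message $j$ changes $b$ summands, each by at most $\frac12\sqrt{n_j/\nu}$. Since $\nu=N/(4G)$, this gives \eqref{eq:sens}. Given the directions, all the signs are independent. Hence $W$ has conditional variance at most one under every $f$, and conditional mean zero under $f=0$.

\emph{The mean under the alternative.} Fix $g$ and $i$, and put $w_j=n_j/N_g$ and $\theta=\sqrt{N_g}\,a_{gi}^\top f$. The $j$th sign is positive with probability $\Phi(\sqrt{w_j}\theta)$. So $\E_f\chi(Y_{gi})=F(\theta)$ for an odd function $F$. Writing $Y_{-j}$ for $Y_{gi}$ without its $j$th term,
\[
F'(\theta)=\sum_{j\in\cJ_g}\sqrt{w_j}\,\Phi'(\sqrt{w_j}\theta)\,\E\big[\chi(Y_{-j}+\sqrt{w_j})-\chi(Y_{-j}-\sqrt{w_j})\big]\ge0 .
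\]
Let $|\theta|\le1$. Since $|2\Phi(x)-1|\le|x|$, we have $|\E Y_{-j}|\le1$, and so $\E Y_{-j}^2\le2$. Thus $|Y_{-j}|\le3$ with probability at least $7/9$. On that event the bracket equals $\sqrt{w_j}/2$. It follows that $F'(\theta)\ge\frac7{18}\Phi'(1)\ge\frac1{12}$ for $|\theta|\le1$.

Hence $F(\theta)$ has the sign of $\theta$, and $|F(\theta)|\ge(1\wedge|\theta|)/12$ for all $\theta$. The same holds for $Y'_{gi}$. Given the directions, we conclude that
\begin{equation}\label{eq:mean}
\E_fW\ge\frac1{144\sqrt{Gb}}\sum_{g,i}\big(1\wedge\nu(a_{gi}^\top f)^2\big).
\end{equation}

\emph{Local randomness.} Take the standard basis and the rows of $O$ in \eqref{eq:kashin}. Cover each of these two bases by $\lceil d/b\rceil$ subsets of size $b$, and use each subset $Q$ times.

Let $x\ne0$, and let $y_1,\dots,y_{2d}$ be the coordinates of $(x,Ox)$. Those with $|y_i|<c_0\|x\|/(4\sqrt d)$ contribute at most $c_0\sqrt d\,\|x\|/2$ to the left side of \eqref{eq:kashin}. If there are $k$ others, they contribute at most $\sqrt{2k}\,\|x\|$, so $k\ge c_0^2d/8$. Therefore $\sum_i(1\wedge y_i^2)\ge c(d\wedge\|x\|^2)$. Inserting $x=\sqrt\nu f$ in \eqref{eq:mean}, and using $Gb\le4Qd$ and $\nu\ge Nb/(16Qd)$, gives
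\begin{equation}\label{eq:mean2}
\E_fW\ge c\Big(\sqrt Q\wedge\frac{\|f\|^2}{\sqrt Q\,\varrho^2(b)}\Big)
\end{equation}
with $c$ universal.

\emph{Shared randomness.} Let $a_{g1},\dots,a_{gb}$ be the first $b$ rows of a uniformly distributed orthogonal matrix, independently for each $g$. A uniform unit vector $a$ satisfies $\E(a^\top f)^2=\|f\|^2/d$ and $\E(a^\top f)^4\le3\|f\|^4/d^2$. By the Paley--Zygmund inequality, $(a^\top f)^2\ge\|f\|^2/(2d)$ with probability at least $1/12$.

The fractions of indices $i$ for which $a_{gi}$ has this property are independent over $g$, lie in $[0,1]$, and have mean at least $1/12$. By Chebyshev's inequality, their average is at least $1/24$, except with probability $144/Q$. Outside this exceptional event, \eqref{eq:mean} is at least $c\sqrt{Qb}\,\big(1\wedge N\|f\|^2/(8Qd)\big)$. So \eqref{eq:mean2} holds for the conditional mean.

\emph{Conclusion.} Choose first $Q\ge576/\beta$ and then $\Lambda\ge16Q$ so large that the right side of \eqref{eq:mean2} is at least $t+1+2/\sqrt\beta$ whenever $\|f\|^2\ge\Lambda\varrho^2(b)$. Chebyshev's inequality then gives $\P_f(W<t+1)\le\beta/4+\beta/4$.
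\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub} and of the upper bound in Theorem~\ref{thm:shared}]
The tests $\one\{W_1\ge t\}$ and $\one\{W_2\ge t\}$ are monotone. By Lemma~\ref{lem:mono} and \eqref{eq:dich}, with $\Lambda=4$, one of them attains the target rate for $b=1$. This proves the claim for $V<V_0$, where $V_0=V_0(\beta)$ is a constant chosen below.

Let $V\ge V_0$ and put $b=d\wedge(1+\lfloor\log_4(V/V_0)\rfloor)$. Then $b\ge c\,b_V$, so it suffices to attain the target rate for this $b$. In case (a) of \eqref{eq:dich} we use $W_1$. In case (b) we take $B^{(j)}$ and $W$ from Lemma~\ref{lem:signs}. Trial $j$ reports $S^{(j)}=\varepsilon_jB^{(j)}$, where the $\varepsilon_j$ are independent local uniform signs. On the grid $\{\pm1,\dots,\pm2^b\}^m$ define
\[
u(s)=\sum_{j=1}^m\sqrt{bn_j/N}\,s_j,\qquad v(s)=u(s)+W(|s_1|,\dots,|s_m|).
\]
Increasing $s_j$ raises $u$ by at least $\sqrt{bn_j/N}$. By \eqref{eq:sens}, both $u$ and $v$ are therefore nondecreasing. Extend them to $\R^m$ by composing with a nondecreasing rounding of each coordinate to the grid.

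Because of the random signs, $\E_fu(S)^2\le b4^b$ for every $f$. With $K=\lceil2^{b+1}\sqrt{b/\beta}\,\rceil$ we thus have $\P_f(|u(S)|\ge K)\le\beta/4$. Define
\[
T=\one\big\{-K\le u(S)<K,\ \ v(S)\ge\lfloor u(S)\rfloor+t+1\big\}.
\]
If $T=1$, then $W>t$, so $T$ has level $\alpha$. If $W\ge t+1$ and $|u(S)|<K$, then $T=1$. So the Type II error is at most $\beta$ when $\|f\|^2\ge\Lambda\varrho^2(b)$.

Finally, $T$ is a function of the $4K+1$ monotone tests $\one\{u\ge i\}$, for integers $-K\le i\le K$, and $\one\{v\ge i+t+1\}$, for integers $-K\le i<K$. By Lemma~\ref{lem:var} its variation is at most $8K+3$. Choose $V_0$ so that $8K+3\le V_04^{b-1}$ for all $b\ge1$. Then the variation is at most $V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:holder}}\label{app:holder}

\emph{Lower bound.} As in \cite{vsvz}, we round the statistics. Put $\delta=(1-\alpha-\beta)/4$ and $A=Mm/\delta$, and define $\Delta>0$ by
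\[
L(m\Delta^p)^q=\kappa_\alpha-\kappa_{\alpha+\delta}.
\]
Partition $[-A,A)$ into $K=\lceil2A/\Delta\rceil$ intervals of the form $[x,y)$ and of length at most $\Delta$. Products of these intervals will be called cells. Let $\phi(s)=1$ if $s\notin[-A,A)^m$ or if the cell of $s$ meets $\{C_m\ge\kappa_\alpha\}$, and let $\phi(s)=0$ otherwise.

Then $T_\alpha\le\phi(S)$. On a cell that meets $\{C_m\ge\kappa_\alpha\}$ we have $C_m\ge\kappa_{\alpha+\delta}$. Hence
\[
\E_0\phi(S)\le\sum_{j=1}^m\P_0(|S^{(j)}|\ge A)+\P_0\big(C_m(S)\ge\kappa_{\alpha+\delta}\big)\le\alpha+2\delta .
\]
Moreover, $\phi$ is a function of $m(K+1)$ monotone tests of the form $\one\{s_j\ge x\}$. By Lemma~\ref{lem:var} it has variation at most $V=Cm^{2+1/p}$, and $b_V\le Cb_m$. For $c$ small enough, Theorem~\ref{thm:lb} or Theorem~\ref{thm:shared} gives
\[
\inf_{f\in H_\rho}\E_fT_\alpha\le\inf_{f\in H_\rho}\E_f\phi(S)\le\alpha+3\delta<1-\beta .
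\]

\emph{Upper bound.} Put $\gamma=pq\le1$ and $p'=p\vee1$. Then $\|s-s'\|_{p'}^\gamma$ is a metric on $\R^m$, and it is at most $(\sum_j|s_j-s'_j|^p)^q$. By McShane's theorem \cite{mcshane}, a real $L$-Lipschitz function on a subset of a metric space has an $L$-Lipschitz extension to the whole space. It therefore suffices to define $C_m$ on a grid containing the values of $S$, and to check there that
\begin{equation}\label{eq:lip}
|C_m(s)-C_m(s')|\le L\|s-s'\|_{p'}^\gamma .
\end{equation}

Let $\kappa_*=\inf_a\kappa_a$ and $D=\kappa_\alpha-\kappa_*>0$. Given a statistic $W$ that detects the alternatives in question, we take
\[
C_m=\kappa_*+D\,\big(1\wedge(W-t)_+\big).
\]
For $a<\alpha$ the test $T_a$ never rejects. For $a\ge\alpha$ it rejects only if $W>t$, so it has level $\alpha\le a$. Also $T_\alpha=\one\{W\ge t+1\}$, which has the required power. It remains to choose $S$ and $W$ so that \eqref{eq:lip} and the moment condition hold.

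Put $b=d\wedge\lfloor(\log_2m)/(4p')\rfloor$. For $m$ at least a large constant $m_0$, we have $b\ge1$ and $b\ge c\,b_m$. If $m<m_0$, then $\varrho_0^2\le\sqrt{m_0}\sqrt d/N$, which is at most $\sqrt{m_0}$ times the target rate. By \eqref{eq:dich}, it is thus enough to attain $\varrho_0^2$ for all $m$, and to attain $\varrho^2(b)$ in case (b) for $m\ge m_0$.

To attain $\varrho_0^2$, write $n$ for the common sample size and define $\Delta$ anew by $L\Delta^\gamma=D$. With $U^{(j)}$ uniform on $(0,1)$, put
\[
Y_j=M\,\frac{n\|X^{(j)}\|^2-d}{\sqrt{2d}},\qquad
S^{(j)}=\Delta\Big\lfloor\frac{Y_j}\Delta+U^{(j)}\Big\rfloor,\qquad
W=\frac{\sum_jS^{(j)}}{\sqrt{m(M^2+\Delta^2)}} .
\]
Given $Y_j$, the variable $S^{(j)}$ has mean $Y_j$ and variance at most $\Delta^2/4$, and $Y_jS^{(j)}\ge0$. Hence $\E_0|S^{(j)}|=\E_0|Y_j|\le M$. With $x=\|f\|^2/\varrho_0^2$ we have
\[
\E_fW=\frac{Mx}{\sqrt{2(M^2+\Delta^2)}},\qquad\Var_fW\le1+2x .
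\]
By \eqref{eq:cheb}, $W$ detects every $f$ with $\|f\|^2\ge C\varrho_0^2$. Distinct points of the grid $\Delta\mathbb Z^m$ are at distance at least $\Delta$, and $C_m$ has oscillation at most $D=L\Delta^\gamma$. This gives \eqref{eq:lip}.

To attain $\varrho^2(b)$, take $B^{(j)}$ and $W$ from Lemma~\ref{lem:signs} and put $S^{(j)}=M2^{-b}B^{(j)}$. Then $|S^{(j)}|\le M$. If two grid points differ in $k\ge1$ coordinates, then
\[
\|s-s'\|_{p'}\ge M2^{-b}k^{1/p'}\ge Mm^{-1/(4p')}k^{1/p'} .
\]
On the other hand, by \eqref{eq:sens} and since $\gamma/p'\le1$,
\[
|C_m(s)-C_m(s')|\le D\big(1\wedge k\sqrt{b/m}\big)\le D\big(k\sqrt{b/m}\big)^{\gamma/p'} .
\]
Combining the last two displays,
\[
\frac{|C_m(s)-C_m(s')|}{\|s-s'\|_{p'}^\gamma}\le DM^{-\gamma}\Big(\frac{b^2}m\Big)^{\gamma/(4p')} .
\]
Since $b\le\log_2m$, the right side is at most $L$ for $m\ge m_0$, provided $m_0$ is large enough.\qed

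\subsection{Proofs of Lemmas \ref{lem:var} and \ref{lem:examples}}\label{app:ex}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $\phi$ be the given function, let $\phi_2$ be the sum of the $k$ monotone tests, and put $\phi_1=\phi+\phi_2$. Suppose that $s\le s'$ coordinatewise. If all $k$ outcomes agree at $s$ and $s'$, then $\phi_1(s)=\phi_1(s')$. Otherwise $\phi_2$ increases by at least one, while $\phi$ decreases by at most one. So $\phi_1$ is nondecreasing, and $\osc\phi_1+\osc\phi_2\le(k+1)+k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:examples}]
Order statistics are nondecreasing functions of the p-values. Each one-sided test in the list is therefore a nonincreasing $\{0,1\}$-valued function of the p-values. Each test for e-values is a nondecreasing one. For higher criticism, note that $x\mapsto(y-x)/\sqrt{x(1-x)}$ is nonincreasing on $(0,1)$ for every $y\in[0,1]$. E-values can be mapped increasingly into $[0,1]$, and a monotone function on $[0,1]^m$ extends to $\R^m$ by clipping the coordinates. All these tests thus have variation at most $1$.

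A two-sided test is the sum of a nondecreasing and a nonincreasing indicator, so it has variation at most $2$. Since $b_V\le2$ for $V\le2$, the bounds follow from Theorems \ref{thm:lb} and \ref{thm:shared}.
\end{proof}

\end{document}
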